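\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\G}[2]{\langle #1,#2\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{The KOH identity\\ and the missing label problem\\ for $SO(2l+1)\supset SO(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a subtraction-free formula for the restriction of the spherical
harmonics of $SO(2l+1)$ to the principal subgroup $SO(3)$, valid for every
$l$ and every degree. It is an orthogonal counterpart of the KOH identity of
O'Hara and Zeilberger. The same argument gives a subtraction-free branching
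rule for all representations of $Sp(2l)$ with at most two rows.

The orthogonal formula is then lifted to an explicit isomorphism of modules.
This yields a complete labelled basis for the states of spin-$l$ bosons with
given seniority and angular momentum, and so solves the missing label problem
for the symmetric representations in the chain
$U(2l+1)\supset SO(2l+1)\supset SO(3)$ for all $l$.
\end{abstract}

\section{Introduction}\label{intro}
Many unimodal sequences in combinatorics are explained by the following
result~\cite{Dynkin,Stanley}.
\begin{theorem}[Dynkin]\label{tD}
Let $V$ be a finite-dimensional irreducible module of a complex simple Lie
algebra, and let $d_j$ be the total multiplicity of the weights obtained from
the highest weight by subtracting $j$ simple roots. Then the nonzero $d_j$
form a symmetric and unimodal sequence.
\end{theorem}
Dynkin's proof restricts $V$ to a principal $sl_2$. The character of $V$ then
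becomes a sum of $q$-numbers
\begin{equation}
[j]=\frac{q^j-q^{-j}}{q-q^{-1}},
\end{equation}
and the differences $d_j-d_{j-1}$, up to the middle, are the multiplicities in
this sum. The argument shows that they are nonnegative, but not what they count.

In type A this question has an answer. It was found for the Gaussian polynomials
by O'Hara~\cite{OHara}, and cast by Zeilberger~\cite{Z89} into what is now called
the KOH identity. Goodman, O'Hara and Stanton~\cite{GOS} and
Kirillov~\cite{Kirillov} extended it to all Schur functions. To state Kirillov's
form, write
\begin{equation}
\G{m}{p}=\prod_{j=1}^m\frac{[p+j]}{[j]}\qquad (m,p\geq 0)
\end{equation}
for the symmetric Gaussian polynomial. We put $\G{0}{p}=1$ for all $p$, and
$\G{m}{p}=0$ for $p<0<m$. Note that $[j]=\G{1}{j-1}$. Fix $n\geq 0$ and
abbreviate $s_\lambda=s_\lambda(q^n,q^{n-2},\ldots,q^{-n})$. For a partition
$\mu$, let $m_i(\mu)$ be the number of parts equal to $i$, and let
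$Q_i(\mu)=\sum_j\min(i,\mu_j)$.

A {\em configuration} for $\lambda$ is a sequence of partitions
$\nu=(\nu^{(1)},\nu^{(2)},\ldots)$ with
$|\nu^{(a)}|=\lambda_a+\lambda_{a+1}+\cdots$. Setting $\nu^{(0)}=\emptyset$, we
call it {\em admissible} if
\begin{equation}\label{vac}
P^{(a)}_i=(n+2)\,i\,\delta_{a,1}+Q_i(\nu^{(a-1)})-2Q_i(\nu^{(a)})+Q_i(\nu^{(a+1)})
\end{equation}
is nonnegative for all $a,i\geq 1$.
\begin{theorem}[O'Hara, Zeilberger, Kirillov]\label{tK}
For every partition $\lambda$,
\begin{equation}\label{KOH}
s_\lambda=\sum_\nu T(\nu),\qquad
T(\nu)=\prod_{a,i\geq 1}\G{m_i(\nu^{(a)})}{P^{(a)}_i},
\end{equation}
where the sum is over the admissible configurations for $\lambda$.
\end{theorem}
This is theorem~1 of ref.~\cite{Kirillov}. No powers of $q$ appear because, as is
shown there, all terms have the same centre of symmetry. The KOH identity is the
case $\lambda=(k)$, in which $s_{(k)}=\G{k}{n}$.

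Call an expression {\em subtraction-free} if it is a sum of products of
polynomials $\G{m}{p}$. Repeated use of the KOH identity and of the
Clebsch--Gordan rule turns any such expression into a sum of $q$-numbers without
cancellation. It therefore gives a counting rule for the multiplicities. Pak,
Panova and Swanson~\cite{PPS} describe the objects counted as marked trees.

\vspace*{5mm}
Much less is known for the other classical groups. The $(n+1)$-dimensional
representation of $SL_2$ is orthogonal for $n=2l$ and symplectic for $n=2l-1$.
The principal specializations of the one-row characters of $SO(2l+1)$ and of the
two-row characters of $Sp(2l)$, $l\geq 2$, are~\cite{KT}
\begin{align}
o_{(k)}&=s_{(k)}-s_{(k-2)} && (n=2l),\label{odef}\\
sp_{(a,b)}&=s_{(a,b)}-s_{(a-1,b-1)} && (n=2l-1,\ a\geq b\geq 1),\label{spdef}
\end{align}
with $s_{(k-2)}=0$ for $k<2$. Reiner and Stanton~\cite{RS} used representation
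theory to prove the unimodality of several differences of this kind, among them
(\ref{odef}). Stanley and Zanello~\cite{SZ} studied a larger family of
differences of Gaussian polynomials by comparing KOH expansions. Their results
apply to (\ref{odef}) for $k\leq 5$. To our knowledge no subtraction-free form of
(\ref{odef}) or (\ref{spdef}) has been given in general.

The character (\ref{odef}) also has a long history in nuclear physics. It counts
the states of $k$ bosons of spin $l$ with seniority $k$, and the coefficient of
$[2J+1]$ is the number of multiplets of angular momentum $J$. States of lower
seniority are obtained from these by adding pairs. Since the multiplicities exceed
one, seniority and angular momentum do not suffice to name a state. To find the
further labels, and a complete set of states carrying them, is the {\em missing
label problem}. Bases were constructed for $l=2$ by Chac\'on, Moshinsky and
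Sharp~\cite{CMS} and for $l=3$ by Rohozi\'nski~\cite{Roh}. For general $l$ the
multiplicities have been expressed as contour integrals~\cite{GR}, and there is a
recursive procedure in which the states are found by solving linear
equations~\cite{PBZD}.

\vspace*{5mm}
We solve this problem for all $l$, and we give subtraction-free forms of both
(\ref{odef}) and (\ref{spdef}). Throughout,
\begin{equation}\label{udef}
(u,\kappa)=\begin{cases}(n-2,\,(2)) & \text{for $n\geq 2$ even},\\
(n-1,\,(1,1)) & \text{for $n$ odd},\end{cases}
\end{equation}
so that $u$ is always even.

For the first result let $n=2l$. Given a partition $\mu$, write
$m_i=m_i(\mu)$ and $P_i=(n+2)i-2Q_i(\mu)$, and set
\begin{equation}\label{data}
t=\mu_3,\quad b=\mu_1-\mu_2,\quad c=\mu_2-\mu_3,\quad p=P_t,\quad r=p+(c-1)u.
\end{equation}
Let $m$ be the number of indices $a\geq 3$ with $\mu_a=t>0$. In particular
$m=p=0$ if $t=0$. Finally, put
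\begin{equation}
(e,z)=\begin{cases}(2,\,1) & \text{if $b=0$},\\
(1,\,[p+bn+1]) & \text{if $b>0$}.\end{cases}
\end{equation}
\begin{theorem}\label{tO}
For all $l\geq 1$ and $k\geq 0$,
\begin{equation}\label{main}
o_{(k)}=\sum_{\mu}E_\mu\prod_{i=1}^{t-1}\G{m_i}{P_i},
\end{equation}
where the sum is over the partitions of $k$ with at most $l+1$ parts. Here
$E_\mu=z\,\G{m+e}{p}$ if $c=0$, and
\begin{equation}\label{Emu}
\begin{split}
E_\mu={}&\G{m}{p}\sum_{j=1}^{u/e}[2r+bn+2ej+1]\\
&+\delta_{c,1}\,z\sum_{d=1}^{e}\G{m+e}{p-d}\G{d}{m-d}\G{d}{e-d}
\end{split}
\end{equation}
if $c\geq 1$.
\end{theorem}

Our second result holds for arbitrary shapes. In section~\ref{secC} we define an
injection $\nu\mapsto\nu^+$ from the admissible configurations for $\lambda$ to
those for $\lambda+\kappa$, together with an explicit subtraction-free
expression $R(\nu)$.
\begin{theorem}\label{tS}
For all $n\geq 1$ and every partition $\lambda$,
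\begin{equation}\label{diff}
s_{\lambda+\kappa}-s_\lambda=\sum_\nu R(\nu)+\sum_\rho T(\rho).
\end{equation}
Here $\nu$ runs over the admissible configurations for $\lambda$, and $\rho$ over
those for $\lambda+\kappa$ that are not of the form $\nu^+$. In particular,
taking $n$ odd and $\lambda=(a-1,b-1)$ gives a subtraction-free formula for
every character $sp_{(a,b)}$.
\end{theorem}

The third result concerns the states themselves. Let $S(m,p)$ be the space of
symmetric polynomials in $m$ variables of degree at most $p$ in each variable,
and let $V_p=S(1,p)$. These are $SL_2$-modules with characters $\G{m}{p}$ and
$[p+1]$. The $k$-boson states form the space $S(k,2l)$, and those of seniority
$k$ form its harmonic subspace $H_k$. Let $C_\mu$ be the module obtained from the
summand of (\ref{main}) by replacing each Gaussian polynomial and $q$-number by
the corresponding space.
\begin{theorem}\label{tB}
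For all $l\geq 1$ and $k\geq 0$, the maps defined in section~\ref{secB} give an
isomorphism of $SL_2$-modules $\bigoplus_\mu C_\mu\to H_k$. The labels of
definition~\ref{dlabel} index an explicit decomposition of $H_k$ into multiplets
of definite angular momentum.
\end{theorem}
The construction uses only multiplication, symmetrization, polarization and
contraction of polynomials, followed by the classical harmonic projection. No
linear system has to be solved.

\vspace*{5mm}
Section~\ref{secG} collects the identities for Gaussian polynomials that we need.
In section~\ref{secC} we study the map $\nu\mapsto\nu^+$, and in
section~\ref{secP} we deduce theorems~\ref{tO} and~\ref{tS}.
Section~\ref{secB} contains the proof of theorem~\ref{tB}, apart from two lemmas
on symmetric polynomials which are proved in the appendix. We close with an
example and an account of the cases of theorem~\ref{tD} that our method does not
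reach.

\section{Gaussian polynomials}\label{secG}
Write $\qb{N}{j}=\G{j}{N-j}$ for $0\leq j\leq N$, and $\qb{N}{j}=0$ otherwise. We
use the $q$-Pfaff--Saalsch\"utz sum in the form~\cite{Gould}
\begin{equation}\label{Saal}
\sum_{h\geq 0}\qb{X}{A-h}\qb{Y}{B-h}\qb{X+Y+h}{h}=\qb{X+B}{A}\qb{Y+A}{B},
\end{equation}
valid for all nonnegative integers $X,Y,A,B$. In terms of ordinary Gaussian
polynomials the summand carries a factor $q^{(A-h)(B-h)}$. With that factor every
term is symmetric about degree $\bigl(AX+BY-(A-B)^2\bigr)/2$, which gives
(\ref{Saal}). A bijective proof can be found in ref.~\cite{Z87}.

\begin{lemma}\label{lex}
For $m,e,p,r\geq 0$,
\begin{align}
\G{m}{p}\G{e}{p}&=\G{m+e}{p}
+\sum_{d=1}^{\min(m,e)}\G{m+e}{p-d}\G{d}{m-d}\G{d}{e-d},\label{split}\\
\G{m}{p+e}\G{e}{r+m}&=\G{m}{p}\G{e}{r}\nonumber\\
&\quad+\sum_{d=1}^{\min(m,e)}\G{d}{p+r+m+e}\G{m-d}{p+d}\G{e-d}{r+d}.\label{link}
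\end{align}
For even $u\geq 0$ we also have
\begin{align}
\G{1}{p+u}\G{1}{r+u}&=\G{1}{p}\G{1}{r}+\sum_{j=1}^{u}[p+r+2j+1],\label{str1}\\
\G{2}{p+u}&=\G{2}{p}+\sum_{j=1}^{u/2}[2p+4j+1].\label{str2}
\end{align}
\end{lemma}
For (\ref{split}) take $(X,Y,A,B)=(m,e,p,p)$ and $h=p-d$ in (\ref{Saal}). For
(\ref{link}) take $(X,Y,A,B)=(p+m,r+e,m,e)$ and $h=d$. The last two identities
follow from the Clebsch--Gordan rules
\begin{equation}\label{CG}
V_A\otimes V_B\cong\bigoplus_{i=0}^{\min(A,B)}V_{A+B-2i},\qquad
S(2,A)\cong\bigoplus_{\substack{0\leq i\leq A\\ i\text{ even}}}V_{2A-2i}.
\end{equation}

Each identity in the lemma expresses one product as another product plus a
subtraction-free remainder. We regard it as a move on lists of pairs $(m,p)$.
\begin{definition}[moves]\label{dmoves}
The weight of a list of pairs $(m,p)$ of nonnegative integers is
$\prod\G{m}{p}$. The following replacements are called moves:
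\begin{align*}
\text{split:}&\quad (m+e,p)\ \to\ (m,p),\,(e,p),\\
\text{link:}&\quad (m,p),\,(e,r)\ \to\ (m,p+e),\,(e,r+m),\\
\text{stretch:}&\quad (1,p),\,(1,r)\ \to\ (1,p+u),\,(1,r+u),
\quad\text{or}\quad (2,p)\ \to\ (2,p+u).
\end{align*}
The excess of a move is the sum over $d$ or $j$ in the corresponding identity of
lemma~\ref{lex}, multiplied by the weight of the pairs not involved in the move.
\end{definition}
A move thus increases the weight by its excess, and the excess is
subtraction-free.

\section{Combinatorics of configurations}\label{secC}
We say that the rows of $\nu^{(a)}$ have {\em colour} $a$. A row of colour $a$ and
length $i$ has {\em capacity} $P^{(a)}_i$. Rows of equal colour and length form a
{\em class}, and $T(\nu)$ is the weight of the list of pairs (size, capacity) of
the classes. Rows of length zero have capacity $P^{(a)}_0=0$, so appending them
does not change the weight.

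The following convexity argument is standard.
\begin{lemma}\label{ladm}
A configuration is admissible if all of its rows have nonnegative capacity.
\end{lemma}
Indeed, (\ref{vac}) gives
\[
P^{(a)}_{i-1}-2P^{(a)}_i+P^{(a)}_{i+1}
=2m_i(\nu^{(a)})-m_i(\nu^{(a-1)})-m_i(\nu^{(a+1)}),
\]
so $P^{(a)}_i$ is concave at every $i$ that is not the length of a row of colour
$a$. It vanishes at $i=0$ and is nonnegative at the row lengths. For large $i$ it
equals $\lambda_{a-1}-\lambda_a\geq 0$ if $a\geq 2$, and it tends to infinity if
$a=1$. Hence it is nonnegative everywhere.

\begin{definition}[raising]
Let $\epsilon_1=2$, let $\epsilon_2=0$ for $n$ even and $\epsilon_2=1$ for $n$
odd, and let $\epsilon_a=0$ for all other $a$. The first $\epsilon_a$ rows of
$\nu^{(a)}$ are called raised, with rows of length zero appended if necessary.
The configuration $\nu^+$ is obtained by adding one node to each raised row.
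\end{definition}
If $\nu$ is a configuration for $\lambda$, then $\nu^+$ is one for
$\lambda+\kappa$. The map is clearly injective.

\begin{definition}[linked rows]
A raised row and an unraised row of $\nu$ are linked if their colours differ by
one and the unraised row is strictly longer.
\end{definition}

\begin{proposition}\label{pcap}
In passing from $\nu$ to $\nu^+$, the capacity of each row increases by the
number of rows linked to it. The two raised rows of colour $1$ gain a further $u$.
\end{proposition}
To prove this, first consider an unraised row of colour $a$ and length $i$. For
any colour $a'$, the number $Q_i(\nu^{(a')})$ increases by the number of raised
rows of colour $a'$ that are shorter than $i$. There are none for $a'=a$. For
$a'=a\pm 1$ they are exactly the rows linked to the given one.

Now consider a raised row of colour $a$ and length $i$. Its new length is $i+1$,
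and
\[
Q_{i+1}\bigl((\nu^+)^{(a')}\bigr)-Q_i\bigl(\nu^{(a')}\bigr)
=\epsilon_{a'}+\#\{\text{unraised rows of colour $a'$ longer than $i$}\}.
\]
The last term vanishes for $a'=a$, and counts linked rows for $a'=a\pm 1$. By
(\ref{vac}) the remaining increase in capacity is
\[
(n+2)\delta_{a,1}+\epsilon_{a-1}-2\epsilon_a+\epsilon_{a+1}.
\]
For $a=1$ this is $n-2+\epsilon_2=u$. A raised row of colour $2$ exists only when
$\epsilon_2=1$, and then the expression is $0$. This proves the proposition.

Proposition~\ref{pcap} and lemma~\ref{ladm} show that $\nu^+$ is admissible
whenever $\nu$ is.
\begin{definition}\label{dR}
Given an admissible $\nu$, apply the following moves to its list of classes.
\begin{enumerate}
\item Split each class that contains both raised and unraised rows into its raised
and its unraised part.
\item Apply one link move to each pair of resulting classes whose rows are linked.
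\item Stretch the two raised rows of colour $1$.
\end{enumerate}
Within steps 1 and 2 the moves are made in lexicographic order of the colours and
lengths involved. The sum of the excesses of all these moves is denoted by
$R(\nu)$.
\end{definition}

\section{Proof of theorems \ref{tO} and \ref{tS}}\label{secP}
We start with theorem~\ref{tS}. After raising, a raised row is strictly longer
than every unraised row of its colour. Two raised rows have equal length after
raising if and only if they had equal length before. The classes of $\nu^+$ are
therefore precisely those produced by step~1 of definition~\ref{dR}.

Whether two rows are linked depends only on these classes. A link move increases
the capacity of each of its two classes by the size of the other. Step~2 thus
increases the capacity of every row by the number of rows linked to it. By
proposition~\ref{pcap}, the list obtained after step~3 is the list of classes of
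$\nu^+$. Capacities never decrease along the way, so lemma~\ref{lex} applies to
every move, and
\begin{equation}
T(\nu^+)=T(\nu)+R(\nu).
\end{equation}
Subtracting (\ref{KOH}) for $\lambda$ from (\ref{KOH}) for $\lambda+\kappa$ now
gives (\ref{diff}). The last assertion of the theorem follows from (\ref{spdef}).

For theorem~\ref{tO} we make this explicit when $n=2l$ and there is only one
colour. A configuration for $(k)$ is a partition $\mu$ of $k$, and
\begin{equation}\label{Pcol}
P_i=\sum_{j=1}^i(n+2-2\mu'_j),
\end{equation}
where $\mu'_j$ is the height of the $j$th column. Hence $\mu$ is admissible if and
only if it has at most $l+1$ parts. Such a $\mu$ is of the form $\nu^+$ if and
only if $c\geq 1$. In that case $\nu=(\mu_1-1,\mu_2-1,\mu_3,\ldots)$ has the same
$t$, $b$, $m$ and $p$ as $\mu$, and $c$ is lowered by one.

By (\ref{Pcol}) the first two rows of $\mu$ have capacities $p+cu+bn$ and $p+cu$.
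It follows that $T(\mu)=\tau_c\prod_{i<t}\G{m_i}{P_i}$, where
\begin{equation}
\tau_c=\begin{cases}
z\,\G{m+e}{p} & c=0,\\
\G{m}{p}\G{2}{p+cu} & c\geq 1,\ b=0,\\
\G{m}{p}\G{1}{p+cu+bn}\G{1}{p+cu} & c\geq 1,\ b>0.
\end{cases}
\end{equation}
By (\ref{odef}) and (\ref{KOH}) it remains to check that $E_\mu=\tau_0$ for $c=0$,
which is its definition, and that $E_\mu=\tau_c-\tau_{c-1}$ for $c\geq 1$.

For $c\geq 2$ the latter is (\ref{str1}) or (\ref{str2}). For $c=1$ the same
identities show that $\tau_1-z\,\G{m}{p}\G{e}{p}$ is the first line of
(\ref{Emu}), while (\ref{split}) shows that $z\,\G{m}{p}\G{e}{p}-\tau_0$ is the
second. This completes the proof.

\section{Proof of theorem \ref{tB}}\label{secB}
\subsection{From states to polynomials}
Consider polynomials in which each variable $y$ has a prescribed degree bound
$d_y$. The group $SL_2$ acts on them by
\[
f\mapsto\prod_y(\gamma y+\delta)^{d_y}\,
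f\Bigl(\ldots,\frac{\alpha y+\beta}{\gamma y+\delta},\ldots\Bigr).
\]
Multiplying two polynomials and identifying two variables are equivariant
operations, if in each case the bounds are added. The difference $y-y'$, with both
bounds equal to $1$, is invariant.

An element of $S(m,p)$ is uniquely a form of degree $p$ in the elementary
symmetric polynomials $e_0=1,e_1,\ldots,e_m$. Thus $S(m,p)=\Sym^pS(m,1)$, and
polarization of forms gives an equivariant right inverse
\[
\Pol\colon S(m,p+p')\to S(m,p)\otimes S(m,p')
\]
of multiplication. In these terms the $i$th summand in (\ref{CG}) is embedded by
\begin{equation}\label{CGmap}
f\mapsto(y_1-y_2)^i\Pol(f),\qquad \Pol(f)\in V_{A-i}\otimes V_{B-i}.
\end{equation}

For $n=2l$, the space $S(k,n)=\Sym^kV_n$ consists of the $k$-boson states.
Multiplication by the invariant pair $(x_1-x_2)^n$ is the operator
\begin{equation}
(\Gamma f)(x_1,\ldots,x_k)=\sum_{a<a'}(x_a-x_{a'})^n
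f(x_1,\ldots,\widehat{x_a},\ldots,\widehat{x_{a'}},\ldots,x_k).
\end{equation}
Classically $S(k,n)=H_k\oplus\Gamma S(k-2,n)$, and the projection $\pi$ onto $H_k$
is an explicit finite sum in $\Gamma$ and the Laplacian. It therefore suffices to
construct a complement of $\Gamma S(k-2,n)$.

\subsection{Lifting the KOH identity}
In this subsection $n\geq 0$ is arbitrary. For a partition $\sigma$ of $k$, let
$\ev_\sigma f$ be obtained from $f\in S(k,n)$ by setting $\sigma_a$ of the
variables equal to $y_a$, for each $a$. The use of these specializations goes back
to Feigin and Stoyanovsky~\cite{FS}; see also ref.~\cite{AKS}. We write $\succ$
for the lexicographic order on partitions, which refines the dominance order.

For an admissible partition $\mu$ of $k$, let
\[
W_\mu=\bigotimes_iS(m_i,P_i).
\]
This is the space of polynomials with one variable $y_a$ for each row of $\mu$,
with degree bound $P_{\mu_a}$, that are symmetric in the variables of rows of
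equal length. Put $p_j=n+2-2\mu'_j$. These numbers are nonnegative, and by
(\ref{Pcol}) there is a multiplication map
\[
M\colon\bigotimes_{j=1}^{\mu_1}S(\mu'_j,p_j)\to W_\mu,\qquad
\bigotimes_jh_j\mapsto\prod_jh_j(y_1,\ldots,y_{\mu'_j}).
\]
\begin{lemma}\label{linv}
The map $M$ has an explicit equivariant right inverse $L$.
\end{lemma}
The map $L$ is constructed in the appendix. With $\Delta$ the Vandermonde product,
define
\begin{equation}\label{Psi}
\Psi\Bigl(\bigotimes_jh_j\Bigr)=\sum_{I_1,I_2,\ldots}\prod_j\Delta(x_{I_j})^2\,h_j(x_{I_j}),
\qquad \Phi_\mu=\Psi\circ L.
\end{equation}
The sum is over the ordered partitions of $\{1,\ldots,k\}$ into sets $I_j$ of size
$\mu'_j$. Each variable has degree at most $2(\mu'_j-1)+p_j=n$, so $\Phi_\mu$ is
an equivariant map $W_\mu\to S(k,n)$. In classical language the image of $\Psi$ is
spanned by products of minors of a Hankel matrix, for which Conca~\cite{Conca}
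developed a standard monomial theory.

\begin{proposition}\label{plift}
Let $D_\mu=\prod_a\mu_a!\,\prod_{a<a'}(y_a-y_{a'})^{2\mu_{a'}}$. For $g\in W_\mu$,
\begin{equation}\label{tri}
\ev_\sigma\Phi_\mu(g)=0\quad(\sigma\succ\mu),\qquad
\ev_\mu\Phi_\mu(g)=D_\mu\,g.
\end{equation}
The sum of the maps $\Phi_\mu$ is an isomorphism $\bigoplus_\mu W_\mu\to S(k,n)$.
\end{proposition}
A term of (\ref{Psi}) survives $\ev_\sigma$ only if the variables in each $I_j$
receive distinct values. Counting the variables set equal to one of
$y_1,\ldots,y_i$, we then find
\[
\sigma_1+\cdots+\sigma_i\leq\sum_j\min(i,\mu'_j)=\mu_1+\cdots+\mu_i
\]
for every $i$. This proves the first part of (\ref{tri}). For $\sigma=\mu$
equality holds for all $i$, so $I_j$ receives exactly the values
$y_1,\ldots,y_{\mu'_j}$. There are $\prod_a\mu_a!$ such terms and they are all
equal. Hence $\ev_\mu\Psi=D_\mu M$, and the second part follows from $ML=1$.

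Suppose that $\sum_\mu\Phi_\mu(g_\mu)=0$ with some $g_\mu\neq 0$. Applying
$\ev_\mu$ for the largest such $\mu$ contradicts (\ref{tri}). The sum of the maps
is therefore injective, and it is bijective by theorem~\ref{tK} at $q=1$.

\subsection{Adding a pair}
From now on $n=2l$. We show that $\Gamma$ acts on leading terms by raising.
\begin{proposition}\label{ppair}
Let $\nu$ be an admissible partition of $k-2$ and let $\mu=\nu^+$. For
$g\in W_\nu$,
\begin{equation}\label{tri2}
\ev_\sigma\Gamma\Phi_\nu(g)=0\quad(\sigma\succ\mu),\qquad
\ev_\mu\Gamma\Phi_\nu(g)=D_\mu\,(y_1-y_2)^u g.
\end{equation}
\end{proposition}
Put $f=\Phi_\nu(g)$. Then
\begin{equation}\label{evG}
\ev_\sigma\Gamma f=\sum_{a<a'}\sigma_a\sigma_{a'}(y_a-y_{a'})^nf_{a,a'},
\end{equation}
where $f_{a,a'}$ is $f$ evaluated with one copy of $y_a$ and one copy of $y_{a'}$
fewer than in $\sigma$. Let $\rho$ be the partition formed by the multiplicities
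in this evaluation. If $f_{a,a'}\neq 0$, then $\rho\preceq\nu$ by (\ref{tri}).

The first $i$ parts of $\sigma$ exceed those of $\rho$ by at most $\min(i,2)$ in
total, so $\rho^+$ dominates $\sigma$. Raising preserves the lexicographic order.
Hence $\sigma\preceq\rho^+\preceq\mu$, which gives the first assertion.

Now let $\sigma=\mu$. If $(a,a')\neq(1,2)$, then $\rho_1\geq\nu_1$ and
$\rho_1+\rho_2>\nu_1+\nu_2$, so $\rho\succ\nu$ and the term vanishes. The
remaining term of (\ref{evG}) is $\mu_1\mu_2(y_1-y_2)^nD_\nu\,g$. Since
$D_\mu=\mu_1\mu_2(y_1-y_2)^2D_\nu$, this proves the proposition.

\subsection{The complement}
We next embed $C_\mu$ in $W_\mu$, with the notation of (\ref{data}). If $c=0$ the
two spaces coincide. If $c\geq 1$ and $\mu=\nu^+$, we want an embedding for which
\begin{equation}\label{compl}
W_\mu=(y_1-y_2)^u\,W_\nu\oplus C_\mu.
\end{equation}

Let $B_\mu=\bigotimes_{i<t}S(m_i,P_i)$. In the variables $y_1,y_2$, let $U(r)$ be
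$V_{r+bn}\otimes V_r$ if $b>0$ and $S(2,r)$ if $b=0$. Then
$W_\mu=B_\mu\otimes S(m,p)\otimes U(r+u)$. By (\ref{CG}) and (\ref{CGmap}),
\begin{equation}\label{Udec}
U(r+u)=(y_1-y_2)^u\,U(r)\oplus\bigoplus_{j=1}^{u/e}
(y_1-y_2)^{u-ej}\Pol(V_{2r+bn+2ej}).
\end{equation}
The last sum, tensored with $B_\mu\otimes S(m,p)$, embeds the part of $C_\mu$ that
comes from the first line of (\ref{Emu}). For $c\geq 2$ we have
$W_\nu=B_\mu\otimes S(m,p)\otimes U(r)$, and (\ref{compl}) follows.

For $c=1$ we have $r=p$. Let $Z$ be $V_{p+bn}$ in the variable $y_1$ if $b>0$, and
$\mathbb{C}$ if $b=0$. Then $U(p)=Z\otimes S(e,p)$, and $W_\nu$ is the subspace
$B_\mu\otimes Z\otimes S(m+e,p)$ of $B_\mu\otimes Z\otimes S(m,p)\otimes S(e,p)$.
A complement is supplied by the following module version of (\ref{split}), also
proved in the appendix.
\begin{lemma}\label{lsplit}
There are explicit equivariant maps
\[
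\eta_d\colon S(d,m-d)\otimes S(d,e-d)\to S(m,d)\otimes S(e,d),
\]
with $\eta_0(1)=1$, such that the maps $f\otimes\theta\mapsto f\,\eta_d(\theta)$
give an isomorphism
\[
\bigoplus_{d=0}^{\min(m,e)}S(m+e,p-d)\otimes S(d,m-d)\otimes S(d,e-d)
\to S(m,p)\otimes S(e,p).
\]
\end{lemma}
The summand $d=0$ is $S(m+e,p)$. The other summands, tensored with
$B_\mu\otimes Z$ and multiplied by $(y_1-y_2)^u$, embed the part of $C_\mu$ that
comes from the second line of (\ref{Emu}). Together with (\ref{Udec}) this gives
(\ref{compl}) for $c=1$.

Now consider the map
\[
\bigoplus_\nu W_\nu\oplus\bigoplus_\mu C_\mu\to S(k,n),\qquad
(g_\nu,h_\mu)\mapsto\sum_\nu\Gamma\Phi_\nu(g_\nu)+\sum_\mu\Phi_\mu(h_\mu),
\]
where $\nu$ and $\mu$ run over the admissible partitions of $k-2$ and $k$. Suppose
that a nonzero element lies in its kernel. Let $\mu$ be the largest partition for
which $h_\mu\neq 0$, or for which $\mu=\nu^+$ with $g_\nu\neq 0$. Applying
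$\ev_\mu$ and using (\ref{tri}) and (\ref{tri2}), we get
\[
(y_1-y_2)^ug_\nu+h_\mu=0,
\]
where the first term is absent if $c=0$. This is impossible by (\ref{compl}).

The map is thus injective. By (\ref{compl}) and proposition~\ref{plift} both sides
have the same dimension, so it is bijective. Proposition~\ref{plift} also shows
that the image of $\bigoplus_\nu W_\nu$ is all of $\Gamma S(k-2,n)$. We conclude
that
\begin{equation}\label{iso}
\sum_\mu\pi\circ\Phi_\mu\colon\ \bigoplus_\mu C_\mu\to H_k
\end{equation}
is an isomorphism.

\subsection{Labels}
It remains to reduce each $C_\mu$ to irreducible modules.
\begin{definition}[label]\label{dlabel}
A label is a record of the following choices.
\begin{enumerate}
\item Choose a partition $\mu$ of $k$ with at most $l+1$ parts, and a nonzero term
of $E_\mu$. This selects a tensor product of spaces $S(m',p')$ in $C_\mu$.
\item As long as a factor $S(m',p')$ with $m'\geq 2$ remains, take the leftmost
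one. Choose a partition $\rho$ of $m'$ with at most $p'/2+1$ parts, and replace
the factor by the space $W_\rho$ formed with $n=p'$.
\item Couple the remaining irreducible factors from left to right, choosing one
summand of (\ref{CG}) at each step.
\end{enumerate}
If the last summand chosen is $V_{2J}$, the label has angular momentum $J$.
\end{definition}
Step~2 terminates. Every factor of $W_\rho$ has fewer than $m'$ variables unless
$\rho=(1^{m'})$, and in that case $W_\rho=S(m',p'-2m'+2)$ has a smaller degree
bound.

Composing the maps (\ref{CGmap}), the maps $\Phi_\rho$ and the map (\ref{iso})
attaches to each label an explicit embedding $V_{2J}\to H_k$. At every stage the
available choices form a direct sum decomposition, by (\ref{iso}),
proposition~\ref{plift} and (\ref{CG}). Hence $H_k$ is the direct sum of these
images, and theorem~\ref{tB} is proved.

\section{Discussion}\label{secD}
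As an example take $l=3$ and $k=4$, so that $n=6$ and $u=4$. The terms of
(\ref{main}) are
\[
\begin{array}{l|l|l}
\mu & \text{term} & J\\ \hline
(4) & [25] & 12\\
(3,1) & [21]+[19]+[17]+[15] & 10,\,9,\,8,\,7\\
(2,2) & [17]+[13] & 8,\,6\\
(2,1,1) & [9]\,\G{2}{2} & 6,\,5,\,4,\,4,\,3,\,2\\
(1,1,1,1) & \G{4}{0} & 0
\end{array}
\]
Their dimensions add up to $182=\binom{10}{4}-\binom{8}{2}$. The repeated values
$J=8$ and $J=6$ are separated by the partition $\mu$. The two multiplets with
$J=4$ are separated in step~2 of definition~\ref{dlabel}.

The basis of theorem~\ref{tB} is complete and linearly independent, but we do not
claim that it is orthogonal. It would be interesting to know whether its Gram
matrix has a closed form.

Theorems~\ref{tO} and~\ref{tS} do not give a counting rule for every case of
theorem~\ref{tD}. We have not treated orthogonal characters with two or more rows,
symplectic characters with three or more rows, or spin characters. The simplest
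obstacle is the difference $s_{(1^k)}-s_{(1^{k-2})}$ for odd $n$, whose
unimodality for $2k\leq n+1$ is proved algebraically in ref.~\cite{RS}. For a
single column the sum (\ref{KOH}) has only one term, and $(1^k)$ is not obtained
from $(1^{k-2})$ by adding $\kappa$ when $k>2$. Raising therefore gives no
information, and a subtraction-free formula for this difference would need a
further idea.

\appendix
\section{Proof of lemmas \ref{linv} and \ref{lsplit}}
We prove lemma~\ref{linv} in a slightly more general form. Let
$a_1\geq\cdots\geq a_s\geq 1$ and $p_1,\ldots,p_s\geq 0$ satisfy
$p_{j+1}\geq a_j-a_{j+1}$. Let $W$ be the space of polynomials in
$y_1,\ldots,y_{a_1}$ in which $y_i$ has degree bound $\sum_{j:\,a_j\geq i}p_j$,
and which are invariant under the permutations that preserve each set
$\{y_1,\ldots,y_{a_j}\}$. We construct a right inverse of the multiplication
$M\colon\bigotimes_jS(a_j,p_j)\to W$. The lemma is the case $a_j=\mu'_j$, in which
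$p_{j+1}=p_j+2(a_j-a_{j+1})$.

For $s\leq 1$ there is nothing to do. For $s\geq 2$ put $a=a_2$ and $b=a_1-a_2$.
Then $W=W'\otimes S(b,p_1)$, where $W'$ is the space attached to
$a_2,\ldots,a_s$ and $p_1+p_2,p_3,\ldots,p_s$. The map $M$ is the composite of
\begin{equation}\label{two}
S(a+b,p_1)\otimes S(a,p_2)\to S(a,p_1+p_2)\otimes S(b,p_1),
\end{equation}
acting on the first two factors, and the multiplication map onto $W'$. By
induction it suffices to find a right inverse of (\ref{two}).

Since $p_2\geq b$, we can first polarize $S(a,p_1+p_2)$ into
$S(a,p_1+b)\otimes S(a,p_2-b)$. To $g\in S(a,p_1+b)\otimes S(b,p_1)$ we then apply
the symmetric form of Lagrange interpolation~\cite{CL},
\begin{equation}
(\Lambda g)(x;v)=\sum_{\substack{I\subseteq\{1,\ldots,a+b\}\\ |I|=a}}
g(x_I;x_{I^c})\prod_{j\notin I}
\frac{\prod_{i=1}^a(v_i-x_j)}{\prod_{i\in I}(x_i-x_j)}.
\end{equation}
This is symmetric in $x_1,\ldots,x_{a+b}$ and in $v_1,\ldots,v_a$. It is a
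polynomial, because its product with $\Delta(x)$ is an antisymmetric polynomial in
$x$. Each term has degree at most $p_1$ in each $x_i$ and at most $b$ in each
$v_i$. So $\Lambda g\in S(a+b,p_1)\otimes S(a,b)$. The map $\Lambda$ is
equivariant, since it is built from differences with matching degree bounds.

At $v=(x_1,\ldots,x_a)$ only the term $I=\{1,\ldots,a\}$ survives, and it equals
$g$. Multiplying the factors $S(a,b)$ and $S(a,p_2-b)$ back into $S(a,p_2)$ thus
completes the construction of a right inverse of (\ref{two}).

We turn to lemma~\ref{lsplit}. On $V_p$ we use the invariant bilinear form
\[
(f,g)=\sum_{i=0}^p(-1)^i\binom{p}{i}^{-1}f_i\,g_{p-i},
\]
where $f_i$ is the coefficient of $x^i$, and we extend it to tensor products. It
satisfies $(f,(x-\xi)^p)=f(\xi)$. If $\omega f=x^pf(-1/x)$, then
$(f,\omega\bar f)>0$ for $f\neq 0$, and the same holds on tensor products. The
form is therefore nondegenerate on every submodule that is closed under complex
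conjugation.

Let $w_1,\ldots,w_m$ and $y_1,\ldots,y_e$ be the variables of $S(m,p)$ and
$S(e,p)$. Put $F(s)=\prod_i(s-w_i)$ and $G(t)=\prod_j(t-y_j)$. For
$\theta\in S(d,m)\otimes S(d,e)$, in variables $s_1,\ldots,s_d$ and
$t_1,\ldots,t_d$, define
\begin{equation}
\eta(\theta)=\Bigl(\theta,\ \prod_{i=1}^dF(s_i)G(t_i)\Bigr).
\end{equation}
The coefficients of $F$ form a basis of $S(m,1)$, and $S(m,d)=\Sym^dS(m,1)$; the
same holds for $G$. Hence $\eta$ is an equivariant isomorphism onto
$A_d=S(m,d)\otimes S(e,d)$. This is Hermite reciprocity in both factors. We set
\begin{equation}
\eta_d(\theta)=\eta\Bigl(\theta\prod_{i,j=1}^d(s_i-t_j)\Bigr)
\qquad\text{for }\theta\in S(d,m-d)\otimes S(d,e-d).
\end{equation}

For $d\geq 1$, let $N_d$ be the span of the symmetrizations of
\[
(s_1-\xi)^m(t_1-\xi)^e\,\theta'(s_2,\ldots,s_d;t_2,\ldots,t_d),
\]
where $\xi\in\mathbb{C}$ and $\theta'\in S(d-1,m)\otimes S(d-1,e)$. Under $\eta$
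such an element goes to a nonzero multiple of $F(\xi)G(\xi)\,\eta(\theta')$. The
polynomials $F(\xi)G(\xi)$ span $S(m+e,1)$, so $\eta(N_d)=S(m+e,1)\cdot A_{d-1}$.

The orthogonal space of $N_d$ consists of those $\theta$ that vanish at $s_1=t_1$.
By symmetry it equals
\[
K_d=\prod_{i,j=1}^d(s_i-t_j)\cdot\bigl(S(d,m-d)\otimes S(d,e-d)\bigr).
\]
The form is nondegenerate on $K_d$, so $K_d$ and $N_d$ are complementary.
Therefore
\[
A_d=\eta(K_d)\oplus S(m+e,1)\cdot A_{d-1}.
\]
Induction on $p$ gives $A_p=\sum_dS(m+e,p-d)\cdot\eta(K_d)$, so the map of
lemma~\ref{lsplit} is surjective. Both of its sides have the same dimension by
(\ref{split}) at $q=1$, and hence it is an isomorphism.

\begin{thebibliography}{99}
\bibitem{AKS} E.~Ardonne, R.~Kedem and M.~Stone, {\em Filling the Bose sea:
symmetric quantum Hall edge states and affine characters}, J. Phys. A {\bf 38}
(2005) 617--636.
\bibitem{CMS} E.~Chac\'on, M.~Moshinsky and R.~T.~Sharp, {\em $U(5)\supset
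O(5)\supset O(3)$ and the exact solution for the problem of quadrupole vibrations
of the nucleus}, J. Math. Phys. {\bf 17} (1976) 668--676.
\bibitem{CL} W.~Y.~C.~Chen and J.~D.~Louck, {\em Interpolation for symmetric
functions}, Adv. Math. {\bf 117} (1996) 147--156.
\bibitem{Conca} A.~Conca, {\em Straightening law and powers of determinantal
ideals of Hankel matrices}, Adv. Math. {\bf 138} (1998) 263--292.
\bibitem{Dynkin} E.~B.~Dynkin, {\em Some properties of the weight system of a
linear representation of a semisimple Lie group}, Dokl. Akad. Nauk SSSR {\bf 71}
(1950) 221--224.
\bibitem{FS} B.~L.~Feigin and A.~V.~Stoyanovsky, {\em Quasi-particles models for
the representations of Lie algebras and geometry of flag manifold},
arXiv:hep-th/9308079.
\bibitem{GR} A.~Gheorghe and A.~A.~Raduta, {\em New results for the missing
quantum numbers labeling the quadrupole and octupole boson basis},
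arXiv:nucl-th/0405065.
\bibitem{GOS} F.~M.~Goodman, K.~M.~O'Hara and D.~Stanton, {\em A unimodality
identity for a Schur function}, J. Combin. Theory Ser. A {\bf 60} (1992) 143--146.
\bibitem{Gould} H.~W.~Gould, {\em A new symmetrical combinatorial identity},
J. Combin. Theory Ser. A {\bf 13} (1972) 278--286.
\bibitem{Kirillov} A.~N.~Kirillov, {\em Unimodality of generalized Gaussian
coefficients}, C. R. Acad. Sci. Paris S\'er. I {\bf 315} (1992) 497--501;
arXiv:hep-th/9212152.
\bibitem{KT} K.~Koike and I.~Terada, {\em Young-diagrammatic methods for the
representation theory of the classical groups of type $B_n$, $C_n$, $D_n$},
J. Algebra {\bf 107} (1987) 466--511.
\bibitem{OHara} K.~M.~O'Hara, {\em Unimodality of Gaussian coefficients: a
constructive proof}, J. Combin. Theory Ser. A {\bf 53} (1990) 29--52.
\bibitem{PPS} I.~Pak, G.~Panova and J.~P.~Swanson, {\em A combinatorial
interpretation for certain plethysm and Kronecker coefficients}, arXiv:2511.02312.
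\bibitem{PBZD} F.~Pan, L.~Bao, Y.-Z.~Zhang and J.~P.~Draayer, {\em Construction of
basis vectors for symmetric irreducible representations of $O(5)\supset O(3)$},
Eur. Phys. J. Plus {\bf 129} (2014) 169.
\bibitem{RS} V.~Reiner and D.~Stanton, {\em Unimodality of differences of
specialized Schur functions}, J. Algebraic Combin. {\bf 7} (1998) 91--107.
\bibitem{Roh} S.~G.~Rohozi\'nski, {\em The oscillator basis for octupole
collective motion in nuclei}, J. Phys. G {\bf 4} (1978) 1075--1099.
\bibitem{Stanley} R.~P.~Stanley, {\em Unimodal sequences arising from Lie
algebras}, in: Combinatorics, Representation Theory and Statistical Methods in
Groups, Dekker, New York, 1980, 127--136.
\bibitem{SZ} R.~P.~Stanley and F.~Zanello, {\em A generalization of a 1998
unimodality conjecture of Reiner and Stanton}, arXiv:1711.10033.
\bibitem{Z87} D.~Zeilberger, {\em A $q$-Foata proof of the $q$-Saalsch\"utz
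identity}, European J. Combin. {\bf 8} (1987) 461--463.
\bibitem{Z89} D.~Zeilberger, {\em Kathy O'Hara's constructive proof of the
unimodality of the Gaussian polynomials}, Amer. Math. Monthly {\bf 96} (1989)
590--602.
\end{thebibliography}

\end{document}
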